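# An Inverse-Square Law for Implicit Communication with Finite Lookahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value of the forecaster–agent game of Gossner, Hernández, and Neyman is known when the forecaster sees the whole future and when it sees none of it. This paper treats a forecaster who sees $d$ stages ahead. We present a scheme that loses only $O(1/d^2)$ relative to unlimited lookahead in every game in which communication is a binding constraint. Under a nondegeneracy condition we prove a matching converse, including the exact constant. For online matching pennies, the optimal score falls short of $0.8107\ldots$ by $(\kappa+o(1))/d^2$, where $\kappa\approx19.6$. The scheme runs a posterior matching feedback code in reverse, with the forecaster as its decoder.

## I. Introduction

Gossner, Hernández, and Neyman [1], [2] determined how well two members of a team can coordinate when they communicate only through actions that affect their payoff. A *forecaster* knows the future states of nature, while an *agent* sees only the past. In their first example, online matching pennies, the team scores whenever both players match a fair coin, and the optimal average score is $0.8107\ldots$. Cuff and Zhao [3] recast the game as a coordination problem and tabulated what is achievable when the forecaster is noncausal, causal, or delayed. A forecaster who sees finitely many stages ahead is absent from their table. When the forecaster's action does not affect the payoff, the game becomes lossy source coding with feedforward [4], [5].

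Finite lookahead has been studied in real-time source–channel coding by Asnani and Weissman [6]. They characterize the optimum for each lookahead by a dynamic program, and point out the lack of analytical values. Their decoder does not see the past of the source. Inverse-square laws are known in buffer control [7], [8], where the buffer is part of the model and only its control has to be optimized. For the forecaster–agent game, to our knowledge, even the order of the loss caused by finite lookahead has remained open.

In this paper we propose a scheme with lookahead $d$ which (i) loses $O(1/d^2)$ in every game in which communication is a binding constraint, (ii) is optimal, including the constant, in every such game that is regular, and (iii) consequently determines the asymptotic loss in online matching pennies and in a class of feedforward source coding problems.

The scheme uses posterior matching [9], [10] with a growing message, as in [11]. We take from Li and El Gamal [12] the random cyclic shift of the message intervals (see also [13]), and the practice of analyzing small and large posterior probabilities separately. Feedback codes were reversed to obtain feedforward source codes in [14], [15], and feedback was used to simulate an output distribution in [16]. The cosine that appears in our bounds is the familiar one for a random walk confined to an interval [17].

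Section II describes the game and the scheme. Section III states the main theorem, applies it to two games, and proves achievability and the converse. The lemmas are proved in the appendices.

**Remark 1:** Information is measured in nats, $H_b$ is the binary entropy function, and $S^t=(S_1,\ldots,S_t)$. Asymptotic notation refers to $d\to\infty$ with all other parameters fixed, and $C$ denotes constants independent of $d$. A probability is *negligible* if it is $o(d^{-p})$ for every $p$.

## II. New Coordination Scheme

We first specify the game and explain why the known strategies are too wasteful for our purpose.

The states $S_1,S_2,\ldots$ are i.i.d. with a positive pmf $\mu$ on a finite set $\mathcal S$. At stage $t$, the forecaster plays $A_t\in\mathcal A$ as a function of $S^{t+d}$, and the agent plays $B_t\in\mathcal B$ as a function of $(S^{t-1},A^{t-1})$. Both action sets are finite, and $|\mathcal A|\ge2$. The team receives $g(S_t,A_t,B_t)$.

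Let $v_{d,n}$ be the largest expected average payoff over $n$ stages. Common randomness independent of the states does not increase it. Since the players can restart, $nv_{d,n}$ is superadditive, and we define
$$v_d=\lim_n v_{d,n}=\sup_n v_{d,n}.$$
With unlimited lookahead the value is [2], [3]
$$v_\infty=\max\{\mathbb E\,g(S,A,B):\ S\sim\mu,\ H(S,A|B)\ge H(S)\}.\tag{1}$$
We assume throughout that communication is a binding constraint, that is,
$$v_\infty<\mathbb E\max_{a,b}g(S,a,b).\tag{2}$$

**Lemma 1** (dual form). *There exist $\lambda>0$ and a function $\psi$ with $\mathbb E\psi(S)=v_\infty$ such that*
$$W(s,a|b)=\mu(s)\,e^{(g(s,a,b)-\psi(s))/\lambda}$$
*has total mass at most one for every $b$, and (1) has a maximizer $Q(s,a,b)=q(b)W(s,a|b)$, where the pmf $q$ is supported on actions of total mass one. Under $Q$,*
$$I:=I(S;B)=H(A|S,B)\in(0,\ln|\mathcal A|].$$

Appendix A proves this lemma. We fix such $\lambda,\psi,q$, write $W(s|b)=\sum_aW(s,a|b)$, and define
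$$\xi(s,a,b)=\ln\frac{\mu(s)}{W(s,a|b)}=\frac{\psi(s)-g(s,a,b)}{\lambda}.\tag{3}$$
Note that $\mathbb E_Q\xi=0$.

The value (1) is approached by block Markov coding, in which the forecaster's actions in one block carry the index of the agent's codeword for the next. The rate of the index must lie strictly between $I(S;B)$ and $H(A|S,B)$, and the slack is discarded in every block. Lookahead $d$ limits the blocks to length of order $d$, so even one discarded nat per block costs order $1/d$ per stage.

To discard nothing, we read the game backward. Regard $B_t$ as the input of a channel with output $(S_t,A_t)$, and regard the history of actions as a message that grows with time. A transmitter chooses $B_t$ by posterior matching, so as to convey this message to a receiver who sees only the states. Matching makes the states exactly i.i.d. with pmf $\mu$. If the receiver can decode $A_t$ by stage $t+d$, then in the actual game the forecaster can act as the receiver and the agent as the transmitter.

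The formal description has four parts.

*Parameters.* The scheme uses two functions $\zeta(s,a,b)$ and $\phi(b)$, chosen in Section III. With $\chi(s)=\mathbb E_Q[\xi+\phi\,|\,S=s]$ and $r=\xi+\phi-\chi$, they must satisfy
$$\mathbb E_Q[\zeta|S]=0,\qquad \mathbb E_Q[\xi\zeta]=1,\qquad \mathbb E_Q\phi=0,\qquad \mathbb E_Qr^2=\mathbb E_Q\phi^2.\tag{4}$$
For small $|u|$, the tilted pmf $Q_u=(1+u\zeta)Q=q_u(b)W_u(s,a|b)$ has state marginal $\mu$ and satisfies $\mathbb E_{Q_u}\xi=u$. Since $W_u/W=(1+u\zeta)/(1+u\mathbb E_Q[\zeta|B])$,
$$D(u):=\mathbb E_{Q_u}\ln\frac{W_u}{W}=\frac{\rho u^2}{2}+O(|u|^3),\qquad \rho=\mathbb E_Q\operatorname{Var}(\zeta|B).\tag{5}$$

Fix $\epsilon\in(0,1/12)$ and an integer $J$, and let
$$\gamma=\mathbb E_Q\chi^2+\epsilon,\qquad m=\lceil d^{0.1}\rceil,\qquad \omega=\frac{\pi}{(1-4\epsilon)dI},\qquad x_*=\frac{\pi}{2\omega}.$$
Let $h$ be the even convex function with $h(0)=0$ and
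$$h'(x)=\begin{cases}\min\{\omega\tan\omega x,\ d^{-0.9}\},&0\le x<x_*,\\ d^{-0.9},&x\ge x_*.\end{cases}$$

*Reference process.* Time is divided into blocks $k=0,1,\ldots$, and we keep track of a *stock* $K_k$. Block $0$ has $t_0=\lfloor dI/(3\ln|\mathcal A|)\rfloor$ stages. In it, $B_t$ is a fixed action, and $S_t\sim\mu$ and uniform $A_t$ are drawn independently. We set $K_0=t_0\ln|\mathcal A|$.

The remaining blocks form *frames* of $\ell=Jm+1$ stages. A frame consists of $J$ *long* blocks of $m$ stages, followed by a *short* block of one stage. If a frame starts with stock $K$, its long blocks use the tilt
$$u=-\gamma h'(K-dI/2),\quad\text{rounded to the nearest multiple of }d^{-2}.$$
The short block uses $u=0$.

In block $k$, the agent's actions are drawn from a pmf $\Gamma(\cdot|L_k)$, where the *label* $L_k$ is a function of the past. The pairs $(S_t,A_t)$ are then drawn independently from $W_u(\cdot,\cdot|B_t)$, and
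$$K_k=K_{k-1}+\sum_{t\in\text{block }k}\ln\frac{\mu(S_t)}{W_u(S_t,A_t|B_t)}.$$
The labels and the pmfs $\Gamma$ are as follows.

- In a short block, the label is constant and $\Gamma=q$.
- In the first long block of a frame, the label is $u$ and $\Gamma=q_u^m$.
- In any other long block, the label consists of $u$ and the joint type of the preceding block. Let $R$ be the sum of $r$ over the preceding block, and let $F$ be the law of $R$ under $Q_u^m$ given the states of that block. Couple $R\sim F$ with an action sequence of law $q_u^m$ so that $R$ and the sum $\Phi$ of $\phi$ over this sequence are in the quantile coupling. Then $\Gamma$ is the conditional law of the sequence given $R$.

*Matching.* We draw the agent's actions in a particular way. Let $U_1,U_2,\ldots$ be independent uniform shifts of the circle $\mathbb R/\mathbb Z$. Let $\Theta_k$ be the history of the pairs $(A_t,B_t)$ through block $k$. Let $\mathcal G_k$ be generated by the states through block $k$ and by $U_1,\ldots,U_k$.

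Given $\mathcal G_{k-1}$, each possible value of $\Theta_{k-1}$ has a label. For each label $l$, do the following.

1. List the histories $\theta$ with label $l$ lexicographically, with the earliest stage most significant. Assign them consecutive *arcs* of lengths $\mathbb P\{\Theta_{k-1}=\theta\,|\,L_k=l,\mathcal G_{k-1}\}$.
2. Divide the circle into *sectors*, one for each action sequence, with lengths given by $\Gamma(\cdot|l)$.

In a short block, order the sectors by decreasing $W(s_0|b)$, where $s_0$ is a state for which $W(s_0|b)$ is not constant on the support of $q$. Such a state exists because $I>0$.

Now draw a uniform point in the arc of the true history and shift it by $U_k$. The sector in which it lands gives the agent's actions in block $k$. We say that an arc is *split* if, after the shift, it meets more than one sector.

*Strategies.* The shifts are common randomness. At stage $t$ in block $j$, let $k$ be the last block that ends by stage $t+d$. The forecaster finds the most probable value of $\Theta_j$ given $\mathcal G_k$ and plays the action that it prescribes for stage $t$. At the start of block $k\ge1$, the agent finds the arc of the history actually played and plays the sector containing its shifted midpoint. In block $0$ the agent plays the fixed action, and after an impossible history it plays arbitrarily.

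The roles of these ingredients are as follows.

1\) The stock is the amount of information in the action history that the past states have not yet revealed. It must stay well above $0$, or the arcs become long and are split. It must stay below $dI$, or it cannot be decoded in time. The tilt keeps it in this range at a cost of $\lambda D(u)$ per stage.

2\) The quantile coupling reduces the fluctuations of the stock. We have $\xi=\chi+r-\phi$, and the coupling cancels the sum of $r$ in one block against the sum of $\phi$ in the next. Only $\chi$ remains. This resembles the way the Schalkwijk–Kailath scheme [18] retransmits the receiver's error.

3\) The random shift makes the law of the true history's next input depend only on its label, as in [12]. We can therefore study the stock without following the posterior distribution.

4\) The lexicographic order ensures that old actions are decoded first. The short blocks, in which all histories share one circle, drive the posterior probability of an old history to one.

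## III. Analysis of the Loss

To evaluate the loss exactly, we need the following condition.

**Definition 1.** The game is *regular* if $W(\cdot,\cdot|b)$ has total mass less than one whenever $q(b)=0$, and the vectors $W(\cdot|b)$ with $q(b)>0$ are linearly independent.

Consider a regular game, and let $\mathcal N\subset L^2(\mu)$ be the kernel of the map $f\mapsto\mathbb E_Q[f(S)|B]$. This map is onto $L^2(q)$. The orthogonal complement $\mathcal N^\perp$ consists of the functions $\mathbb E_Q[\phi(B)|S]$. It contains the constants and has dimension at least two, since $I>0$.

Among the functions $f$ with $\mathbb E_Q[f(S)|B]=\mathbb E_Q[\xi|B]$, choose the one that minimizes $\mathbb E_Q(\xi-f(S))^2$. Write
$$\xi=f_0(S)+f_1(S)+\eta,\qquad f=f_0+f_1,\quad f_0\in\mathcal N,\quad f_1\in\mathcal N^\perp .$$
Then $\mathbb E_Q[\eta|B]=0$, $\eta$ is orthogonal to $\mathcal N$, and $f_0,f_1$ have mean zero. Define
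$$V=\mathbb E_Q\eta^2,\qquad V_i=\mathbb E f_i(S)^2,\qquad \sigma^2=V_0+\big(\sqrt V-\sqrt{V_1}\big)^2 .$$
If $\xi$ were a function of $S$ under $Q$, then $W$ would not depend on $b$ on the support of $q$, contradicting $I>0$. Hence $V>0$.

Our main result is the following.

**Theorem 1.** *For every game satisfying (2), $0\le v_\infty-v_d=O(d^{-2})$. If the game is also regular, then*
$$\lim_{d\to\infty}d^2(v_\infty-v_d)=\frac{\lambda\pi^2\sigma^4}{2VI^2}.$$

The two subsections below prove the theorem. We first apply it to the game of [1], in which all alphabets are binary, $\mu$ is uniform, and $g=\mathbf 1\{s=a=b\}$.

**Corollary 1.** *Let $v=0.8107\ldots$ solve $H_b(v)+(1-v)\ln3=\ln2$. In online matching pennies,*
$$v_d=v-\frac{\kappa+o(1)}{d^2},\qquad 
\kappa=\frac{\pi^2v(1-v)\ln\frac{3v}{1-v}}{2\big(\ln2-H_b(\tfrac23(1-v))\big)^2}\approx19.6 .$$

Appendix A contains the calculation. The next example shows that the two sources of fluctuation can cancel.

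**Example** (Source coding with feedforward). Let $\mathcal B=\mathcal S$ and $g=-\mathbf 1\{s\ne b\}$, with $\ln|\mathcal A|<H(S)$. Suppose the distortion–rate function at rate $\ln|\mathcal A|$ equals $p<(|\mathcal S|-1)\min_s\mu(s)$. Then $W(s|b)$ is the symmetric channel with error probability $p$, $q$ is positive, and the game is regular. We have $\mathcal N=\{0\}$, $f=\ln\mu+H(S)$, and
$$\frac1\lambda=\ln\frac{(|\mathcal S|-1)(1-p)}{p},\qquad V=\frac{p(1-p)}{\lambda^2},\qquad V_1=\operatorname{Var}[\ln\mu(S)].$$
The least distortion with lookahead $d$ is therefore
$$p+\frac{\lambda\pi^2(\sqrt V-\sqrt{V_1})^4}{2V(\ln|\mathcal A|)^2\,d^2}+o(d^{-2}).$$
The $d^{-2}$ term vanishes exactly when the source and the test channel have the same varentropy.

### A. Proof of Theorem 1: Achievability

The proof has two parts. We show that the reference process earns the claimed payoff, and then that the strategies reproduce it. Let $n$ be the last stage of frame $d^4$.

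**Lemma 2** (stock control). *For $J$ large enough, the reference process satisfies*
$$\frac1n\sum_{t=1}^n\mathbb E\,g(S_t,A_t,B_t)\ge v_\infty-\frac{\lambda\rho\gamma^2\omega^2}{2}-o(d^{-2}).$$
*Except with negligible probability, $\epsilon dI\le K_k\le(1-\epsilon)dI$ for all blocks $k$ up to stage $n$.*

Appendix B proves this lemma. Fix such a $J$. For $k\ge j$, let
$$M_{j,k}(\theta)=\mathbb P\{\Theta_j=\theta\,|\,\mathcal G_k\},\qquad M_{j,k}=M_{j,k}(\Theta_j).$$
The forecaster decodes correctly when $M_{j,k}>1/2$. The next lemma, proved in Appendix C, identifies the initial value of this probability.

**Lemma 3** (matching). *The matching construction generates the reference process. Its states are i.i.d. with pmf $\mu$ and are independent of the shifts. Except with negligible probability, the arc of the true history is never split up to stage $n$, and $M_{j,j}=e^{-K_j}$ for all blocks $j$ up to stage $n$.*

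We follow $M_{j,k}$ through a *growth phase* and a *final phase*, separated by the threshold $\delta=|\mathcal B|^{-m}e^{-2\sqrt m}$. In the growth phase, the extensions of $\Theta_j$ occupy an arc so short that they all send the same input. Their probability then grows at rate $I$.

**Lemma 4** (growth phase). *Except with negligible probability, the following holds for every block $j$ up to stage $n$. We have $M_{j,k}\ge\delta$ for some block $k\ge j$ that ends at most $K_j/I+o(d)$ stages after block $j$.*

In the final phase the rate is unimportant, because $\ln(1/\delta)$ is much smaller than $d/\ell$.

**Lemma 5** (final phase). *There is a constant $\alpha<1$, depending only on the game, with the following property. If $j\le k_1\le k_2$, and $N$ of the blocks $k_1+1,\ldots,k_2$ are short, then*
$$\mathbb P\Big\{\max_{j\le k\le k_1}M_{j,k}\ge\delta,\ M_{j,k_2}\le\tfrac12\Big\}\le\delta^{-1/2}\alpha^N .$$

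These two lemmas are proved in Appendices D and E.

We now combine the lemmas. Consider a stage $t\le n$ in block $j$. Let $k_1$ and $k_2$ be the last blocks that end by stages $t+(1-\epsilon/2)d$ and $t+d$, respectively. Outside a negligible event:

- if $j\ge1$, block $j$ ends by stage $t+m$, and $K_j/I\le(1-\epsilon)d$;
- if $j=0$, the block ends by stage $d/3$, and $K_0/I\le d/3$.

In both cases Lemma 4 shows that the threshold is reached by block $k_1$. In Lemma 5, $N$ is then of order $d^{0.9}$, while $\delta^{-1/2}=e^{O(d^{0.1})}$. Hence $M_{j,k_2}>1/2$ except with negligible probability.

Apply the strategies to the states and shifts of the matching construction. By Lemma 3, these have the same joint law as in the actual game. If no decoding error occurs and the arc of the true history is never split, induction on the blocks shows that the players' actions equal those of the reference process. The two expected payoffs thus differ by a negligible amount. Using Lemma 2 and $v_d\ge v_{d,n}$, and letting $\epsilon\to0$, we obtain
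$$\limsup_{d\to\infty}d^2(v_\infty-v_d)\le\frac{\lambda\pi^2\rho\,(\mathbb E_Q\chi^2)^2}{2I^2}.\tag{6}$$

It remains to choose $\zeta$ and $\phi$ satisfying (4).

In an arbitrary game, take $\zeta=(\xi-\mathbb E_Q[\xi|S])/\mathbb E_Q\operatorname{Var}(\xi|S)$. Since $I>0$, some zero-mean function $\phi_1(b)$ has $\mathbb E_Q[\phi_1|S]\not\equiv0$. The continuous function
$$c\mapsto\mathbb E_Q\operatorname{Var}(\xi+c\phi_1|S)-c^2\,\mathbb E_Q\phi_1^2$$
is positive at $0$ and tends to $-\infty$. At a zero $c$ of this function, $\phi=c\phi_1$ satisfies (4). This proves the $O(d^{-2})$ bound.

In a regular game, $\mathbb E_Q[\eta|S]\in\mathcal N^\perp$, so it equals $\mathbb E_Q[\phi_0(B)|S]$ for some $\phi_0$. Take $\zeta=(\eta-\phi_0)/V$. Then $\mathbb E_Q[\zeta|S]=0$, $\mathbb E_Q[\xi\zeta]=\mathbb E_Q[\eta\zeta]=1$, and $\rho=1/V$.

Next let $f_2=-\sqrt{V/V_1}\,f_1$. If $V_1=0$, let $f_2$ instead be any zero-mean element of $\mathcal N^\perp$ with variance $V$. Choose $\phi$ so that $\mathbb E_Q[\eta+\phi|S]=f_2(S)$. Then $\mathbb E_Q\phi=0$, $\chi=f+f_2$, and
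$$\mathbb E_Qr^2=\mathbb E_Q(\eta+\phi)^2-\mathbb E f_2^2=\mathbb E_Q\phi^2,\qquad \mathbb E_Q\chi^2=\sigma^2 .$$
Substituting in (6) gives the constant in the theorem.

### B. Proof of Theorem 1: Converse

The idea is that any pair of strategies has a stock, which is essentially confined to $[0,dI]$. Its variance per stage is asymptotically at least $\sigma^2$, and any drift that confines it has a cost.

Fix optimal deterministic strategies for $n$ stages. Let $\mathcal F_t=\sigma(S^t,A^t)$, and let $P_t$ be the conditional pmf of $(S_t,A_t)$ given $\mathcal F_{t-1}$. For a function $y$, write $y_t=y(S_t,A_t,B_t)$. Define
$$Z_t=\ln\frac{P_t(S_t,A_t)}{W(S_t,A_t|B_t)},\qquad D_t=\mathbb E[Z_t|\mathcal F_{t-1}]\ge0,\qquad K_t=\sum_{i\le t}(\xi_i-Z_i).$$
In this subsection the stock is indexed by stages. By the chain rule, $K_t=-\ln P(A^t|S^t)\ge0$. Since $A^t$ is a function of $S^{t+d}$, we also have $\mathbb EK_t\le dH(S)$. By (3),
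$$v_\infty-v_{d,n}=\frac\lambda n\sum_{t=1}^n\mathbb E\xi_t\ge\lambda\bar D,\qquad \bar D=\frac1n\sum_{t=1}^n\mathbb ED_t.\tag{7}$$
In particular, $v_d\le v_\infty$ in every game.

Now let the game be regular. Put $\tau=\lceil d^{7/4}\rceil$, and choose $n\ge d\tau$ to be a multiple of $\tau$ with $v_{d,n}\ge v_d-d^{-3}$. By (7) and achievability, $\bar D=O(d^{-2})$.

Let $t$ be uniform on $\{0,\tau,\ldots,n-\tau\}$ and independent of the play. We treat $t$ as part of $\mathcal F_t$. Unless indicated otherwise, sums run over the window $i=t+1,\ldots,t+\tau$. Note that
$$\mathbb E\sum D_i=\tau\bar D=o(1).\tag{8}$$
For a function $y$, let $\bar y(b)=\mathbb E_Q[y|B=b]$ if $q(b)>0$, and $\bar y(b)=0$ otherwise.

**Lemma 6** (window estimates). *For every function $y(s,a,b)$, every $\epsilon>0$, and $\tau'\in\{d,\tau\}$:*

*(a) $|\mathbb E[y_i|\mathcal F_{i-1}]-\bar y(B_i)|\le C\sqrt{D_i}$.*

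*(b) $\frac1{\tau'}\sum_{i=t+1}^{t+\tau'}y_i\to\mathbb E_Qy$ in $L^1$.*

*(c) $\mathbb E\big|\sum_{i=t+1}^{t+\tau'}Z_i\big|=O(1)$.*

*(d) $\mathbb P\{K_t>(1+\epsilon)dI\}\to0$.*

Appendix F proves this lemma. Extend $\eta=\xi-f$ to all triples $(s,a,b)$, and write
$$K_{t+\tau}-K_t=\Delta+\Lambda-Z,\qquad \Delta=X+Y_0+Y_1,$$
where
$$\Lambda=\sum\mathbb E[\eta_i|\mathcal F_{i-1}],\quad X=\sum\eta_i-\Lambda,\quad Y_j=\sum f_j(S_i),\quad Z=\sum Z_i.$$
Each of $X,Y_0,Y_1$ is a sum of bounded martingale differences in some filtration, so $\mathbb E\Delta^4=O(\tau^2)$. By Lemma 6(a), the Cauchy–Schwarz inequality, and (8), $\mathbb E\Lambda^2=o(\tau)$.

**Lemma 7** (window variance). *If $w$ is $\mathcal F_t$-measurable and $0\le w\le C$, then $\mathbb E[w\Delta^2]\ge\sigma^2\tau\,\mathbb Ew-o(\tau)$.*

Appendix G proves this lemma. Let $\omega_0=\pi/((1+3\epsilon)I)$, and define
$$G(x)=-\ln\cos\big(\omega_0(x-(1+\epsilon)I/2)\big),\qquad 0\le x\le(1+\epsilon)I.$$
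On this interval, $G''-G'^2=\omega_0^2$. Extend $G$ to a convex function on $\mathbb R$ with three bounded derivatives, by cutting off $G''$ smoothly outside the interval. Below, $G'$ and $G''$ are evaluated at $K_t/d$.

By convexity and Taylor's theorem,
$$G\Big(\frac{K_{t+\tau}}d\Big)-G\Big(\frac{K_t}d\Big)\ge\frac{G'\cdot(\Delta+\Lambda)}d+\frac{G''\Delta^2}{2d^2}-C\Big(\frac{|\Delta|^3}{d^3}+\frac{|\Delta\Lambda|}{d^2}+\frac{|Z|}d\Big).$$
Take expectations, noting that $\tau/d^2$ is of order $d^{-1/4}$.

- The left side telescopes over $t$ and is $O(\tau/n)=O(1/d)$, because $\mathbb EK_n=O(d)$.
- The three error terms are $o(\tau/d^2)$, by the moment bounds above and Lemma 6(c).
- We have $\mathbb E[G'X]=0$. Also $\mathbb E[G'Y_j]=O(\sqrt d)$, because the states after stage $t+d$ are independent of $\mathcal F_t$.

Lemma 7 therefore gives
$$-\frac1d\mathbb E[G'\Lambda]\ge\frac{\sigma^2\tau}{2d^2}\,\mathbb EG''-o(\tau/d^2).\tag{9}$$

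To bound the cost of this drift, let $\beta=-\sigma^2G'/(Vd)$. The variational formula for relative entropy gives
$$\beta\,\mathbb E[\eta_i|\mathcal F_{i-1}]\le D_i+\ln\sum_{s,a}W(s,a|B_i)e^{\beta\eta(s,a,B_i)}\le D_i+\frac{\beta^2}2\overline{\eta^2}(B_i)+O(d^{-3}).$$
If $q(B_i)>0$, the last step uses $\bar\eta=0$. If $q(B_i)=0$, it holds because regularity makes the logarithm negative for large $d$. Summing over the window and applying Lemma 6(b) to $\overline{\eta^2}$,
$$-\frac{\sigma^2}{Vd}\mathbb E[G'\Lambda]\le\tau\bar D+\frac{\sigma^4\tau}{2Vd^2}\,\mathbb EG'^2+o(\tau/d^2).\tag{10}$$
Combining (9), (10), and Lemma 6(d),
$$d^2\bar D\ge\frac{\sigma^4}{2V}\,\mathbb E[G''-G'^2]-o(1)=\frac{\sigma^4\omega_0^2}{2V}-o(1).$$
Substituting in (7) and letting $\epsilon\to0$ proves the converse. ∎

## IV. Conclusion

We showed that lookahead $d$ costs $O(1/d^2)$ in every forecaster–agent game with a binding communication constraint, and we found the exact constant for regular games. The loss is the price of confining a random walk to an interval of length $dI$.

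Several questions remain. We have not determined the constant for games that are not regular, or the true order of the loss when $\sigma=0$. We make no claim about computational efficiency. Cuff and Zhao showed that $v_\infty$ is unchanged if the agent does not observe the past states [3]. Our converse applies to that variant, but our scheme does not, and it would be interesting to know whether the inverse-square law survives.

## Appendix A: Proofs of Lemma 1 (Dual Form) and Corollary 1

The function $H(S,A|B)$ is concave in the joint pmf. The constraint in (1) is strict when $B$ is constant and $A$ is uniform and independent of $S$. Hence the constraint has a Lagrange multiplier $\lambda\ge0$, and (2) forces $\lambda>0$. The constraint is therefore tight at a maximizer $Q$, which means that $I(S;B)=H(A|S,B)$.

The maximum of $\mathbb Eg+\lambda H(S,A|B)$ over pmfs with state marginal $\mu'$ is concave in $\mu'$. It has a supporting linear function $\mathbb E_{\mu'}\psi_0(S)$ at the interior point $\mu$. Thus
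$$\mathbb E[g-\psi_0(S)]+\lambda H(S,A|B)\le0$$
for every pmf, with equality at $Q$. By the Gibbs variational principle, $\sum_{s,a}e^{(g-\psi_0)/\lambda}\le1$ for every $b$, and $Q(s,a|b)=e^{(g-\psi_0)/\lambda}$ whenever $q(b)>0$. Setting $\psi=\psi_0+\lambda\ln\mu$ gives the stated form, with $\mathbb E\psi(S)=v_\infty$. Since $W>0$ and $|\mathcal A|\ge2$, we have $H(A|S,B)>0$. This proves the lemma.

Conversely, suppose $W$ has the stated form for some $\lambda>0$ and $\psi$, with total mass at most one for every $b$. Then every feasible pmf has $\mathbb E\xi\ge H(S,A|B)-H(S)\ge0$, and hence $\mathbb Eg\le\mathbb E\psi$. So any pmf $qW$ with state marginal $\mu$ and $\mathbb E\xi=0$ is a maximizer.

For online matching pennies, take $q$ uniform, $\psi\equiv v$, and $1/\lambda=\ln(3v/(1-v))$. Then $W(b,b|b)=v$, the other three entries equal $(1-v)/3$, and $\mathbb E_Q\xi=0$. The channel $W(s|b)$ is binary symmetric with crossover probability $\frac23(1-v)\ne\frac12$, so the game is regular. By symmetry $\mathbb E_Q[\xi|B]=0$, so $f=0$ and $\sigma^2=V=v(1-v)/\lambda^2$. Substituting in Theorem 1 proves the corollary. ∎

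## Appendix B: Proof of Lemma 2 (Stock Control)

*Moments of one frame.* Condition on everything before the frame. This fixes $u$, and $|u|=O(d^{-0.9})$.

Each long block has law $Q_u^m$ and is independent of the states of the earlier blocks in the frame. This holds for the first block by definition. If it holds for one block, then given the states so far, the sum $R$ of that block has law $F$. The next action sequence then has law $q_u^m$, which completes the induction.

Let $\Delta$ be the change in the stock over the frame. Then
$$|\Delta|\le C\ell,\qquad \mathbb E\Delta=Jm\,(u-D(u)).\tag{11}$$
Let $R_i$ and $\Phi_i$ be the sums of $r$ and $\phi$ over the $i$th long block. Since $\xi=\chi+r-\phi$ and $\ell|u|=o(1)$,
$$\Delta=\sum_{\text{long blocks}}\chi(S_t)+\sum_{i=1}^{J-1}(R_i-\Phi_{i+1})+R_J-\Phi_1+O(1).$$
The first sum has $L^2$ norm $(Jm\,\mathbb E_Q\chi^2)^{1/2}$. The norms of $R_J$ and $\Phi_1$ are at most $c\sqrt m$, where $c$ does not depend on $J$.

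Given the states of its block, $R_i$ is a sum of $m$ independent bounded variables. Its conditional mean is $O(m|u|)=o(1)$, because $\mathbb E_Q[r|S]=0$. Its conditional variance divided by $m$ tends in probability to $\mathbb E_Qr^2$. Likewise, $\Phi_{i+1}$ has mean $o(1)$, and its variance divided by $m$ tends to $\mathbb E_Q\phi^2=\mathbb E_Qr^2$. By the central limit theorem, both normalized sums converge to the same Gaussian law, together with their second moments.

On the real line, such convergence is equivalent to convergence in quadratic Wasserstein distance, and the quantile coupling attains that distance [19, Thms. 2.18 and 7.12]. The normalized conditional second moments are bounded, so $\|R_i-\Phi_{i+1}\|_2=o(\sqrt m)$. The argument applies along any sequence of admissible tilts, so the estimate is uniform in $u$. By the triangle inequality, for $J$ large enough and all large $d$,
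$$\mathbb E\Delta^2\le\gamma\ell.\tag{12}$$

*Confinement.* Let $x_i$ be the value of $K-dI/2$ after $i$ frames, so that $|x_0|<x_*$. Put $\beta=d^{-0.9}/2$. Then $\beta|\Delta|\le1$ for large $d$.

If $x_i\ge x_*$, then (11) gives $\mathbb E\Delta=-(2+o(1))\beta\gamma\ell$. By (12),
$$\mathbb Ee^{\beta\Delta}\le1+\beta\,\mathbb E\Delta+\beta^2\gamma\ell\le1.$$
If $x_i<x_*$, then $e^{\beta(x_{i+1}-x_*)}\le e$. It follows that $\mathbb Ee^{\beta(x_i-x_*)}\le3(i+1)$, and the same bound holds for $-x_i$.

By Markov's inequality, $|x_i|\le x_*+\epsilon dI/2$ for all $i\le d^4$, except with negligible probability. Since $x_*=(\frac12-2\epsilon)dI$, and the stock changes by at most $C\ell$ within a frame, the second claim follows.

*Payoff.* Almost everywhere, $h''\le\omega^2+h'^2\le2d^{-1.8}$. Within distance $C\ell$ of a point $x$, it follows that $h''\le\omega^2+h'(x)^2+O(d^{-2.6})$. By (11) and the definition of $u$,
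$$h'(x)\,\mathbb E\Delta=-(1+o(1))\gamma\ell\,h'(x)^2+o(\ell d^{-2}).$$
Taylor's theorem and (12) now give, uniformly in $x$,
$$\mathbb E[h(x+\Delta)-h(x)]\le\frac{\gamma\ell}2\Big(\omega^2-(1-o(1))h'(x)^2+o(d^{-2})\Big).$$
Sum over the $d^4$ frames, using $h\ge0$ and $h(x_0)=O(d^{0.1})$. The average of $\mathbb Eh'(x_i)^2$ is at most $\omega^2+o(d^{-2})$. By (5), the average of $\mathbb ED(u)$ is at most $\rho\gamma^2\omega^2/2+o(d^{-2})$.

By (3), the expected payoff of a stage is $v_\infty-\lambda\mathbb E\xi$. The sum of $\xi$ over all frames equals the net change in the stock plus the sum of $\ln(W_u/W)$. The net change has expectation $O(d)$ by confinement, and block $0$ also contributes $O(d)$. Dividing by $n\ge d^4$ proves the first claim. ∎

## Appendix C: Proof of Lemma 3 (Matching)

The shifted point is uniform on the circle under two different conditionings.

First, it is uniform given $(\mathcal G_{k-1},\Theta_{k-1})$, because $U_k$ is uniform and independent of the past. Given the entire past, the agent's actions thus have law $\Gamma(\cdot|L_k)$, and the construction generates the reference process.

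Second, it is uniform given $(\mathcal G_{k-1},U_k,L_k)$, because the arc lengths are the conditional probabilities of the histories. The induction at the start of Appendix B therefore also applies with conditioning on the shifts. It shows that a long block has law $Q_u^m$ given $(\mathcal G_{k-1},U_k,u)$. A short block has law $Q$ given $(\mathcal G_{k-1},U_k)$. Every $Q_u$ has state marginal $\mu$, and later shifts are independent of everything generated so far. Hence the states are i.i.d. with pmf $\mu$ and are independent of the shifts.

Let $p_k$ be the conditional probability of the realized actions of the agent in block $k$, given $(\Theta_{k-1},\mathcal G_{k-1},U_k)$. Bayes' rule gives
$$M_{k,k}=M_{k-1,k-1}\;p_k\;e^{-(K_k-K_{k-1})},\qquad M_{0,0}=e^{-K_0}.$$
Thus $M_{k,k}\le e^{-K_k}$ always, with equality as long as the arc of the true history has not been split.

The number of labels in a block is at most a polynomial $N_d$ in $d$. For any $\sigma$-field $\mathcal H$, the conditional probability of the realized label satisfies
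$$\mathbb P\big\{P(L_k|\mathcal H)<e^{-\sqrt m}\big\}\le N_d\,e^{-\sqrt m},\tag{13}$$
which is negligible. Also, an arc of length $z$, determined before $U_k$ is drawn, is split with probability at most $|\mathcal B|^mz$.

The arc of the true history has length $M_{k-1,k-1}/P(L_k|\mathcal G_{k-1})$. By Lemma 2 and (13), this is at most $e^{-\epsilon dI+\sqrt m}$ outside a negligible event. A union bound over the blocks finishes the proof. ∎

## Appendix D: Proof of Lemma 4 (Growth Phase)

Fix $j<k$, and suppose $M_{j,k-1}<\delta$. By the lexicographic order, the histories with label $L_k$ that extend $\Theta_j$ form a single arc. Its length is at most $M_{j,k-1}/P(L_k|\mathcal G_{k-1})$. By (13), outside a negligible event this is at most $|\mathcal B|^{-m}e^{-\sqrt m}$. The arc is therefore split with negligible probability.

If it is not split, all of these histories send the true action sequence. By Bayes' rule,
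$$\frac{M_{j,k}}{M_{j,k-1}}\ge P(L_k|\Theta_j,\mathcal G_{k-1})\prod_{t\in\text{block }k}\frac{W_u(S_t|B_t)}{\mu(S_t)}.$$
By (13), the first factor is at least $e^{-\sqrt m}$ outside a negligible event.

Given $u$, a long block has law $Q_u^m$, so the logarithm of the product has mean $mI+o(1)$. By Hoeffding's inequality, it is at least $mI-m^{3/4}$ outside a negligible event. In a short block, the ratio $M_{j,k}/M_{j,k-1}$ is always at least $\min_{s,b}W(s|b)/\mu(s)>0$.

Take a union bound over all blocks $j$ up to stage $n$ and all $k\le j+d$. Until $M_{j,k}$ reaches $\delta$, its logarithm rises by at least $m(I-o(1))$ in each long block and falls by at most a constant in each short block. By Lemmas 2 and 3, it starts from $-K_j\ge-dI$. The lemma follows. ∎

## Appendix E: Proof of Lemma 5 (Final Phase)

Fix a value $\theta$ of $\Theta_j$, and let $M_k=M_{j,k}(\theta)$. This is a martingale with respect to $\mathcal G_k$, so $E_k=\sqrt{M_k(1-M_k)}$ is a supermartingale. We first show that $E_k$ contracts in every short block $k$.

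In a short block there is only one label. The extensions of $\theta$ form an arc of length $M_{k-1}$, and the other histories form the complementary arc. Let $p_1$ and $p_0$ be the pmfs of the next state when the point is uniform in the respective shifted arcs. By Bayes' rule,
$$\mathbb E[E_k|\mathcal G_{k-1},U_k]=E_{k-1}\sum_s\sqrt{p_0(s)p_1(s)}.$$
By symmetry, assume $0<M_{k-1}\le1/2$.

For $z\in[0,1)$, let $y(z)=W(s_0|b)-\mu(s_0)$, where $b$ is the sector containing $z$. This function is nonincreasing and nonconstant, and its integral is zero. Hence $\int_0^{1/2}y>0$, and there is a $c\in(0,1/2)$ with
$$c'=2\int_c^{c+1/2}y(z)\,dz>0.$$
With probability $c$, the shifted arc of $\theta$ starts in $[0,c]$. By monotonicity, the average of $y$ over the arc is then at least $c'$. So $p_1(s_0)\ge\mu(s_0)+c'$ and $p_0(s_0)\le\mu(s_0)$. The two pmfs are at total variation distance at least $c'$, which implies $\sum_s\sqrt{p_0p_1}\le\sqrt{1-c'^2}$. Thus
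$$\mathbb E[E_k|\mathcal G_{k-1}]\le\alpha E_{k-1},\qquad \alpha=1-c\big(1-\sqrt{1-c'^2}\big)<1.$$

Let $\nu$ be the first $k\ge j$ with $M_k\ge\delta$. We have $M_k\le E_k$ when $M_k\le1/2$, and $E_\nu\le\delta^{-1/2}M_\nu$. Optional stopping gives
$$\begin{aligned}
\mathbb P\{\Theta_j=\theta,\ \nu\le k_1,\ M_{k_2}\le\tfrac12\}
&\le\mathbb E\big[E_{k_2}\mathbf 1\{\nu\le k_1\}\big]\\
&\le\alpha^N\,\mathbb E\big[E_\nu\mathbf 1\{\nu\le k_1\}\big]\\
&\le\alpha^N\delta^{-1/2}\,\mathbb P\{\Theta_j=\theta\}.
\end{aligned}$$
Summing over $\theta$ proves the lemma. ∎

## Appendix F: Proof of Lemma 6 (Window Estimates)

(a) If $q(B_i)>0$, this is Pinsker's inequality. Otherwise $W(\cdot,\cdot|B_i)$ has total mass bounded away from one, so $D_i$ is bounded away from zero.

(b) By regularity, there is a function $y'(s)$ with $\overline{y'}=\bar y$. The average of $y'(S_i)$ tends to $\mathbb E_Qy$ by the law of large numbers. The sum of $y_i-y'(S_i)$ consists of a martingale with $L^2$ norm $O(\sqrt{\tau'})$ and a compensator. By (a), the compensator is at most $C(\tau'\sum D_i)^{1/2}$ in absolute value. Now apply (8).

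(c) We have $\mathbb E[e^{-Z_i}|\mathcal F_{i-1}]\le1$. Hence the negative part of the sum has mean at most one. By (8), the sum itself has mean $o(1)$.

(d) Let $W(a|s,b)=W(s,a|b)/W(s|b)$, and let products run over $i=t+1,\ldots,t+d$. Consider
$$T=\frac{P(S_{t+1},\ldots,S_{t+d}|\mathcal F_t)\prod W(A_i|S_i,B_i)}{\prod P_i(S_i,A_i)}.$$
Given $\mathcal F_t$, the numerator and the denominator are pmfs for the next $d$ pairs $(S_i,A_i)$, and the denominator is the true one. Hence $\mathbb ET\le1$.

Since $A^t$ is a function of $S^{t+d}$, at the realized values we have
$$P(S_{t+1},\ldots,S_{t+d}|\mathcal F_t)=e^{K_t}\prod\mu(S_i).$$
Therefore
$$K_t=\ln T+\sum_{i=t+1}^{t+d}\Big(\ln\frac{W(S_i|B_i)}{\mu(S_i)}+Z_i\Big).$$
By Markov's inequality, (b), and (c), the right side is at most $(1+\epsilon)dI$ with probability tending to one. ∎

## Appendix G: Proof of Lemma 7 (Window Variance)

Write $\langle Y,Y'\rangle=\mathbb E[wYY']$, which is a positive semidefinite form. By the orthogonality of martingale increments, Lemma 6(a), (b), and (8),
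$$\langle X,X\rangle=\mathbb E\Big[w\sum\eta_i^2\Big]+o(1)=\tau V\,\mathbb Ew+o(\tau).$$

The first $d$ terms of $Y_j$ have $L^2$ norm $O(\sqrt d)=o(\sqrt\tau)$. The remaining terms are i.i.d. and independent of $w$. Since $f_0$ and $f_1$ are orthogonal,
$$\langle Y_j,Y_j\rangle=\tau V_j\,\mathbb Ew+o(\tau),\qquad \langle Y_0,Y_1\rangle=o(\tau).$$

Because $\bar f_0=0$, Lemma 6(a) and (8) show that the compensator of $Y_0$ in the filtration $\mathcal F_i$ has $L^2$ norm $o(\sqrt\tau)$. Hence
$$\langle X,Y_0\rangle=\mathbb E\Big[w\sum\eta_if_0(S_i)\Big]+o(\tau)=o(\tau),$$
where the last step uses Lemma 6(b) and $\mathbb E_Q[\eta f_0]=0$.

Finally, the Cauchy–Schwarz inequality gives $\langle X,Y_1\rangle\ge-\tau\sqrt{VV_1}\,\mathbb Ew-o(\tau)$. Adding the terms,
$$\langle\Delta,\Delta\rangle\ge\tau\big(V+V_0+V_1-2\sqrt{VV_1}\big)\mathbb Ew-o(\tau)=\sigma^2\tau\,\mathbb Ew-o(\tau).$$
This proves the lemma. ∎
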